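# Multi-Unit Auctions with a Few Lot Sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a simpler proof of the theorem of Dobzinski and Nisan that multi-unit auctions with $k$-minded bidders admit a deterministic truthful polynomial-time approximation scheme. The proof rests on a new range of allocations: those in which every bundle is a small multiple of one of a constant number of lot sizes. All bidders are treated alike, and for each choice of lot sizes the algorithm is the ordinary dynamic program for knapsack. The same argument handles a constant number of distinct goods.

## 1. Introduction

A truthful mechanism is an algorithm, together with a payment rule, under which no player can gain by misreporting his preferences. A basic question of Algorithmic Mechanism Design is how well such mechanisms can approximate the optimum in polynomial time.

We consider this question for multi-unit auctions, in which $m$ identical items are divided among $n$ bidders so as to maximize the sum of their values. The bidders are *$k$-minded*: each names up to $k$ quantities and a value for each, and both the quantities and the values are private. Since $m$ is written in binary, the running time should be polynomial in $n$, $k$ and $\log m$. For $k=1$ this is the knapsack problem, so we must settle for an approximation.

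### 1.1 VCG-Based Mechanisms

The payments of Vickrey (1961), Clarke (1971) and Groves (1973) make exact welfare maximization truthful. Nisan and Ronen (2007) observed that it is enough to maximize exactly over a set of allocations that is fixed before the bids are seen. Such a set is called a *range*, and the algorithm is called *maximal-in-range* (MIR). The task is therefore to find a range that always contains a nearly optimal allocation and can be searched exactly in polynomial time.

### 1.2 Previous Work and Our Results

Briest, Krysta, and Vöcking (2005) gave a truthful fully polynomial approximation scheme for $k=1$. For general $k$, Dobzinski and Nisan (2010) proved the following theorem, which we reprove in full.

**Theorem (Dobzinski & Nisan, 2010):** Fix $\epsilon>0$. Multi-unit auctions with $k$-minded bidders have a deterministic truthful VCG-based mechanism that obtains at least a $1-\epsilon$ fraction of the optimal welfare and runs in time polynomial in $n$, $k$ and $\log m$.

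Their range has two classes of bidders. A set $T$ of at most $t$ bidders receives arbitrary bundles, of total size $l$. The others share a bounded number of blocks of size $\max(\lfloor (m-l)/(n-t)^2\rfloor,1)$. The two classes are optimized by different methods, and they interact: shrinking a bundle in $T$ changes the block size of everyone outside $T$, so the proof of exact optimality has to rebuild the allocation on a new grid.

The other proofs that we know keep these two classes. Section 5 of the same paper guesses the supply of the second class from a geometric sequence. Krysta, Telelis, and Ventre (2015) extend the method to several goods. Chau, Elbassioni, and Khonji (2014) streamline it by allowing fractional quantities.

Our range has one class of bidders and a one-line description:

> There are $d=\lceil 1/\epsilon\rceil$ lot sizes, and each bidder gets at most $n$ lots, all of one size.

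There is no distinguished set of bidders and no residual supply to keep track of. The lot sizes are arbitrary integers, unrelated to $m$ and to one another. Each can therefore be rounded down separately, to one of polynomially many candidates, without changing any bidder's value. Exact optimality becomes a single chain of equivalences. The approximation argument uses one ordering of the bidders and one averaging step, and it needs neither a separate case for blocks of size one nor an assumption that all items are sold.

Two ideas are taken from Dobzinski and Nisan: discarding one bidder to pay for rounding up the others, and shrinking an allocation until it meets the bids. The dynamic program is the classical one (Bellman, 1957). What we add is the range, together with the observation that the shrinking can be applied to lot sizes.

### 1.3 Discussion and Open Questions

The simpler range costs a larger exponent. For the ratio $1-1/d$, our algorithm makes $O(n^{4d+2}k^d)$ table updates, whereas the original takes $n^{d+O(1)}k^{d-1}$ steps. Both are polynomial for fixed $d$, as the theorem requires.

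Dobzinski and Nisan also show that no VCG-based scheme is fully polynomial unless P=NP. Fully polynomial schemes do exist if truthfulness in expectation suffices (Dobzinski & Dughmi, 2009), or if the domain is single-crossing (Babaioff, Dobzinski, & Ron, 2023). We do not address whether some deterministic mechanism outside the VCG family achieves this for all $k$-minded bidders.

### Paper Organization

Section 2 fixes the model and recalls the payment rule. Section 3 contains the proof. Section 4, which the main theorem does not need, applies the proof to several goods.

## 2. Preliminaries

### 2.1 The Setting

An *allocation* is a vector $(s_1,\dots,s_n)$ of non-negative integers with $\sum_i s_i\le m$. The *bid* of bidder $i$ is a list of at most $k$ pairs $(q,p)$, with $q\in\{1,\dots,m\}$ and $p\ge0$. It defines the valuation
$$v_i(s)=\max\{p : (q,p)\text{ is in the bid of } i \text{ and } q\le s\},$$
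where the maximum of the empty set is $0$. Thus $v_i$ is non-negative and non-decreasing. The *welfare* of an allocation is $\sum_i v_i(s_i)$.

We count an addition, subtraction or comparison of values as one step. These are the only operations applied to values, so for rational values the bit complexity is polynomial in their length as well.

### 2.2 Truthfulness

A mechanism maps bids to an allocation and to payments. It is *truthful* if, whatever the others bid, each bidder maximizes his value minus his payment by bidding his true valuation.

**Definition 2.1** *Let $\mathcal R$ be a set of allocations that does not depend on the bids. An algorithm is maximal in the range $\mathcal R$ if it always outputs a member of $\mathcal R$ of largest welfare.*

We include the proof of the standard fact that this suffices (Nisan & Ronen, 2007).

**Proposition 2.2** *Every MIR algorithm has payments that make it truthful and that can be computed with $n$ further runs of the algorithm.*

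**Proof:** When the output is $s$, charge bidder $i$ the amount $H_i-\sum_{j\ne i}v_j(s_j)$, where $H_i=\max_{r\in\mathcal R}\sum_{j\neq i}v_j(r_j)$. We obtain $H_i$ by running the algorithm with an empty bid for $i$. If the true valuation of $i$ is $v_i$, his utility is $v_i(s_i)+\sum_{j\ne i}v_j(s_j)-H_i$. His bid does not affect $H_i$, every bid leads to some $s\in\mathcal R$, and the true bid leads to an $s\in\mathcal R$ that maximizes this expression. $\square$

## 3. A Truthful PTAS for $k$-Minded Bidders

Fix an integer $d\ge1$. For a set $B$ of non-negative integers, called *lot sizes*, define the *menu*
$$M(B)=\{ab : b\in B,\ a\in\{0,1,\dots,n\}\}.$$

**Definition 3.1** *An allocation is $d$-simple if all its bundles belong to $M(B)$ for some set $B$ with $|B|\le d$.*

Our range $\mathcal R$ is the set of all $d$-simple allocations. It depends only on $n$, $m$ and $d$. We first show that little welfare is lost by restricting to it.

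**Lemma 3.2** *For every allocation $o$ there is a $d$-simple allocation $s$ with $\sum_i v_i(s_i)\ge(1-\frac1d)\sum_i v_i(o_i)$.*

**Proof:** If $n\le d$, then $o$ itself is $d$-simple. Otherwise, number the bidders so that $o_1\ge\dots\ge o_n$, and let $j$ minimize $v_j(o_j)$ among the first $d$ bidders. Put $b=\lfloor o_j/n\rfloor+1$, so that
$$n(b-1)\le o_j<nb .$$
Give $j$ nothing, let the others among the first $d$ keep their bundles, and for each $i>d$ round $o_i$ up to a multiple of $b$.

The rounding uses at most $n(b-1)\le o_j$ extra items, so the result is an allocation. For $i>d$ we have $o_i\le o_j<nb$, so bidder $i$ gets at most $n$ lots of size $b$. The allocation is therefore $d$-simple, with $B=\{b\}\cup\{o_i: i\le d,\ i\ne j\}$. Only $j$ can lose value, and he loses at most $v_j(o_j)\le\frac1d\sum_i v_i(o_i)$. $\square$

**The Algorithm**

1. Let $C$ consist of $0$ and all the numbers $\lceil q/a\rceil$, where $q$ is a quantity in some bid and $a\in\{1,\dots,n\}$.
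2. For each non-empty $B\subseteq C$ with $|B|\le d$, find a best allocation with all bundles in $M(B)$. Output the best allocation found.

The next two lemmas show that the algorithm is efficient, and that it is maximal in all of $\mathcal R$ even though it tries only lot sizes derived from the bids.

**Lemma 3.3** *For fixed $d$, the algorithm can be implemented in time polynomial in $n$, $k$ and $\log m$.*

**Proof:** Since $|C|\le n^2k+1$, there are at most $(n^2k+1)^d$ sets $B$. For each of them we run the knapsack dynamic program. Let $W(i,x)$ be the largest welfare of bidders $1,\dots,i$ when they receive bundles from $M(B)$ of total size exactly $x$, stored only for the attainable totals $x\le m$. Starting from $W(0,0)=0$, we compute
$$W(i,x)=\max_{s\in M(B)}\big(W(i-1,x-s)+v_i(s)\big),$$
where only stored entries are used. Tracing back from the largest entry $W(n,x)$ gives the required allocation.

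Every attainable total has the form $\sum_{b\in B}c_b\,b$ with integers $0\le c_b\le n^2$. Hence each row of the table has at most $(n^2+1)^d$ entries, and each entry is extended in at most $|M(B)|\le dn+1$ ways. All quantities involved have $O(\log(nm))$ bits. $\square$

**Lemma 3.4** *The algorithm outputs a $d$-simple allocation of largest welfare.*

**Proof:** The output is $d$-simple by construction. For an integer $b\ge0$, let $b'$ be the largest element of $C$ that is at most $b$. For every quantity $q$ in a bid and every $a\in\{1,\dots,n\}$, the number $\lceil q/a\rceil$ lies in $C$, and so
$$q\le ab\iff\lceil q/a\rceil\le b\iff\lceil q/a\rceil\le b'\iff q\le ab'.$$
Thus $v_i(ab')=v_i(ab)$ for every bidder $i$, and this holds for $a=0$ as well. Now take any $d$-simple allocation and replace each of its lot sizes $b$ by $b'$, keeping the number of lots of each bidder. No bundle grows and no value changes. The resulting allocation has at most $d$ lot sizes, all in $C$, so Step 2 finds one that is at least as good. $\square$

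By Lemmas 3.3 and 3.4 the algorithm is a polynomial-time MIR algorithm, and Proposition 2.2 makes it truthful. Lemma 3.2, applied to an optimal allocation, bounds its approximation ratio. This proves:

**Theorem 3.5** *For every constant $d$, multi-unit auctions with $k$-minded bidders have a deterministic truthful VCG-based $(1-\frac1d)$-approximation mechanism that runs in time polynomial in $n$, $k$ and $\log m$.*

Taking $d=\lceil1/\epsilon\rceil$ gives the theorem of Section 1.2. Taking $d=t+1$ gives the form stated as Theorem 3.5 by Dobzinski and Nisan.

## 4. An Application: A Few Distinct Goods

Suppose now that there are $g$ goods, each with a supply of at most $m$. Bundles and bid quantities are vectors of $g$ non-negative integers, and the condition $q\le s$ in the definition of $v_i$ is read coordinatewise. The following theorem is due to Krysta et al. (2015). To obtain it we simply take the product of $g$ copies of our range.

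**Theorem 4.1** *For all constants $g$ and $d$, this setting has a deterministic truthful $(1-\frac gd)$-approximation mechanism that runs in time polynomial in $n$, $k$ and $\log m$.*

**Proof:** Let the range consist of the allocations in which each good, taken alone, is allocated $d$-simply.

The proof of Lemma 3.2 uses only that the valuations are non-negative and non-decreasing. We may therefore apply it to one good at a time, holding the other goods fixed. Starting from an optimal allocation, we reach the range and keep at least a $(1-\frac1d)^g\ge1-\frac gd$ fraction of the welfare.

Build $C$ from all coordinates of all bid quantities, so that $|C|\le gn^2k+1$. The equivalences of Lemma 3.4 hold in every coordinate, so it suffices to try the at most $|C|^{dg}$ choices of lot sizes from $C$. For each choice, run the dynamic program of Lemma 3.3 with a vector of totals in place of $x$. Each row has at most $(n^2+1)^{dg}$ entries, and each entry is extended in at most $(dn+1)^g$ ways. Proposition 2.2 supplies the payments. $\square$

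## References

Babaioff, M., Dobzinski, S., & Ron, S. (2023). On the computational complexity of mechanism design in single-crossing settings. arXiv:2305.13247.

Bellman, R. (1957). *Dynamic Programming*. Princeton University Press.

Briest, P., Krysta, P., & Vöcking, B. (2005). Approximation techniques for utilitarian mechanism design. In *STOC*.

Chau, C.-K., Elbassioni, K., & Khonji, M. (2014). Truthful mechanisms for combinatorial AC electric power allocation. In *AAMAS*. arXiv:1403.3907.

Clarke, E. H. (1971). Multipart pricing of public goods. *Public Choice*, 11, 17–33.

Dobzinski, S., & Dughmi, S. (2009). On the power of randomization in algorithmic mechanism design. In *FOCS*. arXiv:0904.4193.

Dobzinski, S., & Nisan, N. (2010). Mechanisms for multi-unit auctions. *Journal of Artificial Intelligence Research*, 37, 85–98. arXiv:1401.3834.

Groves, T. (1973). Incentives in teams. *Econometrica*, 41, 617–631.

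Krysta, P., Telelis, O., & Ventre, C. (2015). Mechanisms for multi-unit combinatorial auctions with a few distinct goods. *Journal of Artificial Intelligence Research*, 53, 721–744.

Nisan, N., & Ronen, A. (2007). Computationally feasible VCG mechanisms. *Journal of Artificial Intelligence Research*, 29, 19–47.

Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance*, 16, 8–37.
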